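# A short proof of the Gross–Orlicz theorem via convex flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roberto and Zegarlinski proved that hypercontractivity along a "standard Orlicz family" is equivalent to a single inequality of log-Sobolev type. We observe that their structural hypothesis says exactly that a vector field on $(0,\infty)$ is convex, and that their family is the initial Young function composed with the flow of this field. The flow consists of convex maps, and the theorem follows from the chain rule and a first-crossing argument. The proof drops one hypothesis and also applies to non-local Dirichlet forms.

## 1. The theorem and what is new

Let $\mu=e^{-V}dx$ be a probability measure on $\mathbb R^n$ with $V$ smooth. Let $P_t=e^{tL}$, where $L=\Delta-\nabla V\cdot\nabla$. Unlabelled integrals are taken against $\mu$. A Young function $\Psi$ is even, convex, and positive except for $\Psi(0)=0$. Its Luxemburg norm is
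$$\|f\|_\Psi=\inf\Big\{r>0:\int\Psi(f/r)\le1\Big\}.$$

A *standard Orlicz family* [RZ, Definition 3.3] is built from three functions.

- $F:(0,\infty)\to\mathbb R$ is $C^2$ and increasing, with $F(1)=0$. We put $H(y)=yF(y)$ and $H(0)=0$, and assume that $1/H$ is not integrable at $0$, at $1$ or at $\infty$.
- $\Phi$ is a Young function, $C^2$ on $(0,\infty)$, with $\Phi(x)/x\to0$ at $0$ and $\Phi(x)/x\to\infty$ at $\infty$. We assume that
$$(\Phi/\Phi')'F(\Phi)+\Phi F'(\Phi)\quad\text{is nondecreasing on }(0,\infty).\tag{1}$$
- $\lambda:[0,\infty)\to[0,\infty)$ is increasing and differentiable, with $\lambda(0)=0$.

Let $\mathcal F_1,\mathcal F_2$ be primitives of $1/H$ on $(0,1)$ and $(1,\infty)$. On these intervals put $\theta_a(y)=\mathcal F_i^{-1}(\mathcal F_i(y)+a)$, and let $\theta_a$ fix $0$ and $1$. The family is
$$\Phi_t=\theta_{\lambda(t)}\circ\Phi,\qquad t\ge0.$$
In [RZ] the function $H$ is also assumed to be convex. We do not assume this.

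Write $D(g)=\int\Phi''(g)|\nabla g|^2$, where the integrand is $0$ on $\{g=0\}$. For $c>0$ consider two properties.

**(i)** For all $g\in W^{1,2}_{\rm loc}$ with $\int\Phi(g)=1$,
$$\int H(\Phi(g))\le c\,D(g).$$

**(ii)** For all $t\ge s\ge0$ and $f\in L^1(\mu)$,
$$\|P_tf\|_{\Phi_t}\le\|P_sf\|_{\Phi_s}.$$

**Theorem 1** (Gross–Orlicz theorem, [RZ, Theorem 3.9]). *Each $\Phi_t$ is a Young function, $C^2$ on $(0,\infty)$, and the following hold.*

*(a) Property (i) implies (ii) whenever*
$$\frac{\Phi_t''}{\Phi_t'^2}\circ\Phi_t^{-1}\ \ge\ c\lambda'(t)\,\frac{\Phi''}{\Phi'^2}\circ\Phi^{-1}\qquad\text{for all }t\ge0.\tag{2}$$

*(b) Condition (2) holds whenever $\lambda'\le1/c$.*

*(c) If $\lambda'(0)>0$, then (ii) implies (i) with $c=1/\lambda'(0)$.*

*In particular, (i) and (ii) are equivalent for $\lambda(t)=t/c$.*

Substituting $g=f/\|f\|_\Phi$ gives (i) as printed in [RZ], provided $\int\Phi(f/\|f\|_\Phi)=1$. This identity holds for every bounded $f\ne0$, and for every nonzero $f$ of finite norm if $\Phi$ satisfies the $\Delta_2$ condition. The proof in [RZ] treats smooth bounded $f$ and starts from the same identity. The appendix shows that (c) fails without it.

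### Previous work

Gross [G] proved the case $F=\log$, $\Phi(x)=x^2$. Barthe, Cattiaux and Roberto [BCR] related $F$-Sobolev inequalities to hyperboundedness for the Young functions $x^pe^{qF(x^p)}$.

Theorem 1 is due to Roberto and Zegarlinski, and theirs is the only proof I know. It has three parts.

1. They differentiate the implicitly defined Luxemburg norm, reducing (ii) to a family of inequalities (Lemma 2.1 and Proposition 3.1).
2. They transfer these inequalities between Orlicz spaces (Proposition 3.2).
3. They prove that $\Phi_t$ is convex and that the left side of (2) increases with $t$ (Lemma 3.6). This takes second-derivative formulas on the two branches, a Taylor expansion and two sign analyses. The proof that $\Phi_t$ is $C^2$, which is at issue where the branches meet, is omitted as tedious.

### What is new

The new observation is that **$\Phi^{-1}\circ\theta_a\circ\Phi$ is the flow of a convex vector field**. One formula, (3) below, then replaces part 3, with no cases and with the regularity included. Parts 1 and 2 are replaced by a direct check that the semigroup cannot leave the moving unit ball, so no norm is differentiated.

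Differentiating along the semigroup is Gross's idea, and the first-crossing argument is the usual barrier method for differential inequalities. The map $\Phi^{-1}\circ\Phi_t$ appears in [RZ, Proposition 3.2]. For $\Phi=x^2$, [RZ, Remark 3.8] notes that (1) means that $xF(x^2)$ is convex.

Section 2 contains the whole proof. Section 3 extends it to Dirichlet forms.

## 2. Proof of Theorem 1

We use two textbook facts.

- The flow of a $C^2$ vector field is jointly $C^2$ in time and initial point [Ha, Chapter V].
- $P_t$ is the symmetric Markov semigroup of the form $\int|\nabla f|^2$ on $W^{1,2}(\mu)$ [BGL, FOT]. For $f\in L^2$, the path $t\mapsto P_tf$ is continuous in $L^2$. For $t>0$ it is $C^1$ in $L^2$ and continuous in $W^{1,2}(\mu)$, and
$$\int h\,\partial_tP_tf=-\int\nabla h\cdot\nabla P_tf\qquad(h\in W^{1,2}(\mu)).$$
If $f\in W^{1,2}(\mu)$, continuity in $W^{1,2}(\mu)$ holds at $t=0$ too.

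Let $\mathcal A$ be the set of functions in $W^{1,2}(\mu)$ with values in a compact subset of $(0,\infty)$.

### Step 1. The convex flow, and proof of (b)

By separation of variables, $\theta_a$ is the flow of $\dot y=H(y)$ on $(0,\infty)$. The non-integrability of $1/H$ makes it defined for all $a$, and it is jointly $C^2$.

Since $\Phi$ is a $C^2$ diffeomorphism of $(0,\infty)$, the maps $\psi_a=\Phi^{-1}\circ\theta_a\circ\Phi$ are also jointly $C^2$. They form the flow of
$$v=\frac{H(\Phi)}{\Phi'}=\frac{\Phi}{\Phi'}\,F(\Phi).$$
The function in (1) is $v'$, so (1) says that $v$ is convex.

Differentiate $\partial_a\psi_a=v(\psi_a)$ in $x$ and solve the resulting linear equation:
$$\psi_a'(x)=\exp\int_0^a v'(\psi_b(x))\,db.\tag{3}$$
This is positive, so every $\psi_b$ is increasing. For $a\ge0$ the right side is therefore nondecreasing in $x$. Thus **$\psi_a$ is convex**.

Write $\psi=\psi_{\lambda(t)}$. Then $\Phi_t=\Phi\circ\psi$ is a convex increasing $C^2$ bijection of $(0,\infty)$, so $\Phi_t$ is a Young function.

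Evaluate (2) at $\Phi_t(x)$ and multiply by $\Phi_t'(x)^2$. This shows that (2) is equivalent to
$$\Phi_t''\ \ge\ c\lambda'(t)\,\Phi''(\psi)\,\psi'^2.\tag{4}$$
Since $\Phi_t''=\Phi''(\psi)\psi'^2+\Phi'(\psi)\psi''$ and $\psi''\ge0$, part (b) follows.

### Step 2. One derivative

Fix $s\ge0$, $\varepsilon\ge0$ and a bounded $f\ge0$ with $\varepsilon+\inf f>0$. For $t\ge s$ put
$$u_t=P_{t-s}f+\varepsilon e^{-t},\qquad M(t)=\int\Phi_t(u_t).$$
The function $M$ is continuous. The chain rule and integration by parts give
$$M'(t)=\lambda'(t)\int H(\Phi_t(u_t))-\int\Phi_t''(u_t)|\nabla u_t|^2-\varepsilon e^{-t}\int\Phi_t'(u_t)\tag{5}$$
for $t>s$, and also for $t=s$ if $f\in W^{1,2}(\mu)$.

To justify this, note that on bounded time intervals the values of $u_t$ stay in a compact subset of $(0,\infty)$. By the two facts above, $(a,t)\mapsto\int\theta_a(\Phi(u_t))$ therefore has continuous partial derivatives for $t>s$. They extend continuously to $t=s$ if $f\in W^{1,2}(\mu)$.

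### Step 3. Proof of (a)

Let $f\ge0$ be bounded with $\int\Phi_s(f)<1$. Choose $\varepsilon>0$ so small that $M(s)<1$. We claim that $M(t)<1$ for all $t\ge s$.

Otherwise there is a first $t>s$ with $M(t)=1$, and there $M'(t)\ge0$. The function $g=\psi_{\lambda(t)}(u_t)$ lies in $\mathcal A$ and satisfies $\int\Phi(g)=1$. By (i) and then (4),
$$\lambda'(t)\int H(\Phi_t(u_t))\le c\lambda'(t)\int\Phi''(g)|\nabla g|^2\le\int\Phi_t''(u_t)|\nabla u_t|^2.$$
Now (5) gives $M'(t)<0$, a contradiction. Hence $\int\Phi_t(P_{t-s}f)\le M(t)<1$ for all $t\ge s$.

Next let $h$ be any function with $\|h\|_{\Phi_s}<1$, so that $\int\Phi_s(h)<1$ by convexity. Apply the above to $|h|\wedge k$ and let $k\to\infty$. Monotone convergence and $|P_{t-s}h|\le P_{t-s}|h|$ give $\int\Phi_t(P_{t-s}h)\le1$. By homogeneity,
$$\|P_{t-s}h\|_{\Phi_t}\le\|h\|_{\Phi_s}.$$
Since $P_t=P_{t-s}P_s$, this proves (ii).

### Step 4. Proof of (c)

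Let $g\in\mathcal A$ with $\int\Phi(g)=1$. Take $f=g$ and $s=\varepsilon=0$ in Step 2. By (ii), $M(t)\le1=M(0)$, so $M'(0)\le0$. By (5), this says
$$\lambda'(0)\int H(\Phi(g))\le D(g).$$
This is (i) on $\mathcal A$.

It remains to pass to general test functions, a routine truncation that [RZ] leaves implicit. Let $g\in W^{1,2}_{\rm loc}$ with $\int\Phi(g)=1$. Replacing $g$ by $|g|$, we may assume that $g\ge0$ and that $g$ is not constant. Take $m>\operatorname{ess\,inf}g$ with $\Phi(m)<1$, and put
$$\eta=\int\Phi(g\vee m)-1>0,\qquad g_b=m\vee\big(g\wedge(b-\delta|x|)\big)\in\mathcal A.$$

Choose $B$ large and then $\delta>0$ small, so that $\int\Phi(g_B)>1$ and $\delta^2\max_{[m,B]}\Phi''\le\eta$. Since $g_m\equiv m$, some $b\in(m,B)$ gives $\int\Phi(g_b)=1$. Then
$$\int H(\Phi(g_b))\le cD(g_b)\le c\,(D(g)+\eta).$$

Both $\Phi(g_b)$ and $\Phi(g)$ lie below $\Phi(g\vee m)$, at $L^1$ distance $\eta$ from it. As $m\downarrow\operatorname{ess\,inf}g$ we have $\eta\to0$, so $\Phi(g_b)\to\Phi(g)$ almost everywhere along a subsequence.

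Finally, $H(\Phi)=v\Phi'$ tends to $0$ at $0$, because $\Phi'(0+)=0$ and $v$ is convex and negative, hence bounded, near $0$. So $H$ is continuous and bounded below on $[0,\infty)$, and Fatou's lemma gives (i) for $g$. ∎

**Example.** For $F=\log$ and $\Phi=x^2$ we get $v(x)=x\log x$ and $\psi_a(x)=x^{e^a}$. Thus $\Phi_t=|x|^{q(t)}$ with $q=2e^\lambda$, and (4) reads $cq'\le2(q-1)$. Equality gives Gross's sharp exponent $q(t)=1+e^{2t/c}$.

## 3. Extension to Dirichlet forms

The introduction of [RZ] conjectures that most of its results extend to symmetric Dirichlet forms. The convexity of $\psi_a$ gives such an extension of Theorem 1.

Let $P_t$ be a strongly continuous symmetric semigroup on $L^2$ of a probability space $(X,\mu)$, given by Markov kernels $p_t$. On its domain, the Dirichlet form is [FOT, Chapter 1]
$$\mathcal E(f,h)=\lim_{r\downarrow0}\frac1{2r}\iint\big(f(\xi)-f(\zeta)\big)\big(h(\xi)-h(\zeta)\big)\,p_r(\xi,d\zeta)\,\mu(d\xi).\tag{6}$$
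Define $\mathcal A$ with this domain in place of $W^{1,2}(\mu)$. Read (i) for $g\in\mathcal A$, with $D(g)=\mathcal E(g,\Phi'(g))$.

**Theorem 2.** *In this setting (c) holds, and (i) implies (ii) whenever $\lambda'\le1/c$. If $\Phi''$ is nondecreasing on $(0,\infty)$, for example if $\Phi=x^2$, then (i) implies (ii) for every $\lambda$ satisfying (2).*

*Proof.* Formula (5) holds with $\mathcal E(u_t,\Phi_t'(u_t))$ as its middle integral. For the continuity needed in Step 2, note that $u_t$ is continuous in the form norm. The function $(\theta_a\circ\Phi)'(u_t)$ is continuous in $L^2$ and locally bounded in the form norm, hence weakly continuous.

Step 3 and the first paragraph of Step 4 now apply, once we know that
$$\mathcal E(u,\Phi_t'(u))\ge c\lambda'(t)\,D(\psi(u))\qquad(u\in\mathcal A,\ \psi=\psi_{\lambda(t)}).$$
As in the Stroock–Varopoulos inequality, (6) reduces this to a two-point inequality. For $x>y>0$ and $k=\frac{\psi(x)-\psi(y)}{x-y}$, we need
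$$\Phi_t'(x)-\Phi_t'(y)\ge c\lambda'(t)\,k\,\big[\Phi'(\psi(x))-\Phi'(\psi(y))\big].$$

If $c\lambda'(t)\le1$, this follows from $\Phi_t'=\Phi'(\psi)\psi'$ and $\psi'(y)\le k\le\psi'(x)$. If $\Phi''$ is nondecreasing, integrate (4) over $[y,x]$ and apply Chebyshev's integral inequality to the nondecreasing functions $\psi'$ and $\Phi''(\psi)\psi'$. ∎

## Appendix. The normalisation in (i) is necessary

This example is not used in the proofs. It shows that (c) becomes false if $\int\Phi(g)=1$ is weakened to $\|g\|_\Phi=1$.

**The data.** Take $n=1$, $F=\log$ and $\varepsilon=10^{-6}$. Let $\kappa$ be continuous and nondecreasing, equal to $\varepsilon$ on $(0,1-\varepsilon]$ and to $1$ on $[1,\infty)$. Define $\Phi$ by
$$\Phi^{-1}(0)=0,\qquad(\Phi^{-1})'(y)=\exp\Big(-\int_1^y\frac{\kappa(r)}r\,dr\Big).$$
Then $\Phi$ is a multiple of $x^{1/(1-\varepsilon)}$ near $0$, and $\Phi(x)=e^{x-x_0}$ for $x\ge x_0=\Phi^{-1}(1)$. The function in (1) is $1+(1-\kappa(\Phi))\log\Phi$, which is nondecreasing. With $w=\Phi(g)$ and $G(y)=\int_0^y\sqrt{\kappa(r)/r}\,dr$,
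$$D=D(g)=\int\kappa(w)\frac{w'^2}{w}=\int|G(w)'|^2.$$

Let $\mu=\frac12(\gamma_++\gamma_-)$, where $\gamma_\pm=N(\pm R,1)$. Its Poincaré constant $C_R$ is finite by Muckenhoupt's criterion [BGL, §4.5], and testing on $x$ gives $C_R\ge R^2$.

**Property (ii) holds.** Let $g\in\mathcal A$ with $\int w=1$, and put $m_\pm=\int w\,d\gamma_\pm$. By symmetry assume $m_-\le1\le m_+\le2$. The Gaussian log-Sobolev inequality and $m\log m\le m^2-m$ give
$$\int w\log w\le \frac D{2\varepsilon}+(m_+-1)^2.$$

Put $h=(\sqrt w-1)_+$. Then $\operatorname{Var}_\mu h\le C_RD/4$. The Gaussian Poincaré inequality gives $\|h\|^2_{L^2(\gamma_-)}\le\operatorname{Var}_{\gamma_-}\sqrt w\le D/(2\varepsilon)$. Hence
$$\sqrt{m_+}-1\le\|h\|_{L^2(\gamma_+)}\le\|h\|_{L^2(\gamma_-)}+2\sqrt{\operatorname{Var}_\mu h}\le\sqrt{D/(2\varepsilon)}+\sqrt{C_RD}.$$
Since $(\sqrt{m_+}+1)^2\le6$, we get $\int w\log w\le(12C_R+7/\varepsilon)D$. For large $R$, Step 3 therefore gives (ii) with $\lambda(t)=t/c$ and $c=13C_R$.

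**A function of norm one violates the inequality.** Choose $k$ with $\mu$-mean $0$, variance $1$ and $\int k'^2\le2/C_R$. By the Gaussian Poincaré inequality, after a change of sign, $\|k\mp1\|_{L^2(\gamma_\pm)}\to0$ as $R\to\infty$.

Let $b=1+\sqrt\varepsilon$, so that $G(b)\le4\sqrt\varepsilon$. Define $w$ by $G(w)=G(b)\,((k\vee0)\wedge1)$. As $R\to\infty$,
$$\int w\to\frac b2<1,\qquad\int w\log w\to\frac{b\log b}2\ge500\varepsilon,\qquad c\int|G(w)'|^2\le416\varepsilon.$$

Fix a large $R$ and let $z=e^{V}/(1+x^4)$. Then $\int z$ and $\int z'^2/z$ are finite, while $\int z^r=\infty$ for every $r>1$. For small $\eta>0$, the function $g=\Phi^{-1}(w\vee\eta z)$ thus satisfies
$$\int\Phi(g)<1,\qquad\int H(\Phi(g))>cD(g).$$
Also $\int\Phi(rg)=\infty$ for every $r>1$, so $\|g\|_\Phi=1$.
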